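\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{A direct proof of the geometric description of the extreme Khovanov cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gonz\'alez-Meneses, Manch\'on and Silvero identified the extreme Khovanov complex of a link diagram with the cochain complex of the independence complex of its Lando graph. We give a simpler proof. One identity writes the quantum degree of an enhanced state as a constant plus three non-negative terms, and the Lando graph is read off from their vanishing. No sequence of intermediate states and no induction on chord diagrams is needed.
\end{abstract}

\section{Introduction}

Khovanov cohomology \cite{Khovanov} is computed from a link diagram by a bigraded complex which, in Viro's description \cite{Viro}, has the enhanced states as a basis. Gonz\'alez-Meneses, Manch\'on and Silvero \cite[Theorem~4]{GMS} proved that its part of lowest quantum degree is a shifted copy of the reduced cochain complex of a simplicial complex, the independence complex of the Lando graph. This note gives a simpler proof of their theorem (Theorem~\ref{main} below), at the level of cochains, for every diagram and every coefficient ring.

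The work lies in deciding which enhanced states have the lowest degree. In \cite[Propositions~1 and~3]{GMS} a state is reached from the all-$A$ state by a sequence of changes of smoothing, and the degree is followed through each merging or splitting. The sequence is then reordered, and the effect of one and of two changes is examined, to show that the chords involved are independent. The converse requires that independent chords can all be split in succession. Bae and Morton, who first found this criterion for the Jones polynomial, obtain that step by induction, from the fact that independence survives a splitting \cite[Theorem~1]{BM}. The later accounts that we know, such as \cite{CS1,PS}, rely on \cite{GMS}.

We replace all of these steps by a count of connected components. Unlike the number of circles, the number of components of a smoothed diagram does not depend on the label of a crossing whose chord is drawn. So all the $B$-labels of a state can be turned into $A$-labels at once, and the only splitting we ever perform is along a single chord of the all-$A$ state. The value of the lowest degree and both directions of the criterion then come together from identity~\eqref{three}. From graph theory we use only the number of edges in a forest.

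The ingredients have precedents. The graph $\Gamma$ used below appears in the work of Cantero Mor\'an and Silvero \cite[Lemma~4.3]{CS2}, who show, by following a sequence of surgeries, that it is a forest for an extreme state. Identity~\eqref{three} is a variant of the Euler characteristic count of Dasbach, Futer, Kalfagianni, Lin and Stoltzfus \cite[Theorem~6.1]{DFKLS}, which describes the extreme states as ribbon subgraphs of genus zero made of loops. In their language, observation~\eqref{H} reflects the fact that dual ribbon graphs have equally many components. What we add is the use of this observation to identify the bridges of $\Gamma$ with the chords that alternate with no other. This leads to the Lando graph without surgery sequences or genus. The criterion of Bae and Morton also follows from the stronger circuit-nullity formula \cite{CL,Traldi}, which we do not use.

Sections~\ref{Kh} and~\ref{La} recall the two complexes, with the conventions of \cite{GMS}. Section~\ref{Pr} contains the whole proof.

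\section{The Khovanov complex}\label{Kh}

Let $D$ be an oriented link diagram with $c$ ordered crossings, $n$ of them negative, so that its writhe is $w=c-2n$. A \emph{state} $s$ labels each crossing $A$ or $B$. Let $B(s)$ be the set of crossings labelled $B$, and let $s_A$ be the state with $B(s_A)=\emptyset$. Smoothing the crossings as the labels prescribe gives a system $sD$ of $|s|$ disjoint circles. At each crossing a segment, called its \emph{chord}, joins the two arcs of the smoothing.

An \emph{enhanced state}, also denoted by $s$, has in addition a sign $\pm1$ on each circle. If $\tau(s)$ is the sum of these signs, its degrees are
\[
i(s)=|B(s)|-n,\qquad j(s)=w+i(s)+\tau(s).
\]
(The first is $(w-\sigma)/2$ in the notation of \cite{GMS}, where $\sigma=c-2|B(s)|$.) An enhanced state $t$ is \emph{adjacent} to $s$ when
\begin{enumerate}
\item[(a)] $i(t)=i(s)+1$ and $j(t)=j(s)$;
\item[(b)] $B(t)=B(s)\cup\{x\}$ for a crossing $x\notin B(s)$;
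\item[(c)] every circle common to $sD$ and $tD$ has the same sign in both.
\end{enumerate}

Fix a commutative ring $R$ with unit. For a set $B$ of crossings, let $\ell(B,x)$ be the number of elements of $B$ that come after $x$. The module $C^{i,j}(D)$ is free over $R$ on the enhanced states of degrees $i$ and $j$, and
\[
d_i(s)=\sum_{t\text{ adjacent to }s}(-1)^{\ell(B(s),x)}\,t,
\]
with $x$ as in (b). The cohomology $H^{i,j}(D)$ of this complex is the Khovanov cohomology of the link. If $j_{\min}(D)$ is the least value of $j$ on the enhanced states of $D$, then $\{C^{i,j_{\min}}(D),d_i\}$ is the \emph{extreme Khovanov complex}.

\section{The Lando graph and its complex}\label{La}

Call a crossing \emph{admissible} if its chord in $s_AD$ has both ends on one circle. Two admissible crossings \emph{alternate} if their chords end on the same circle of $s_AD$ and the ends of one separate the ends of the other. The \emph{Lando graph} $G_D$ has the admissible crossings as vertices, ordered as in $D$, and the alternating pairs as edges. A simplex of its \emph{independence complex} $X_D$ is a set of admissible crossings no two of which alternate. The empty set is a simplex of dimension $-1$.

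The \emph{Lando ascendant complex} is the reduced simplicial cochain complex of $X_D$. Thus $C^i(X_D)$ is free over $R$ on the simplices with $i+1$ elements, and
\[
\delta_i(B)=\sum_{x\notin B,\ B\cup\{x\}\in X_D}(-1)^{\ell(B,x)}\,(B\cup\{x\}).
\]
We write $\widetilde H^i(X_D)$ for its cohomology.

\section{Lando and extreme Khovanov complexes}\label{Pr}

For a state $s$ and a set $Y$ of crossings, take the union of the circles of $sD$ and the chords at the crossings in $Y$, and let $k(s,Y)$ be its number of connected components. Near a crossing in $Y$ this union looks like a letter~$\mathsf H$: for either label, it is connected and joins the same four points. Hence
\begin{equation}\label{H}
k(s,Y)\ \text{does not depend on the labels that $s$ assigns to $Y$.}
\end{equation}

\begin{proposition}\label{gens}
We have $j_{\min}(D)=w-n-|s_A|$. An enhanced state $s$ has this degree if and only if all its circles are negative and $B(s)\in X_D$.
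\end{proposition}

\begin{proof}
Let $s$ be an enhanced state with $m$ positive circles, and put $B=B(s)$. Let $\Gamma$ be the graph whose vertices are the circles of $sD$ and whose edges are the chords at the crossings in $B$; loops and multiple edges are allowed. It has $k=k(s,B)$ components. Since $\tau(s)=2m-|s|$,
\begin{equation}\label{three}
j(s)-(w-n-|s_A|)\;=\;2m\;+\;\bigl(|s_A|-k\bigr)\;+\;\bigl(|B|-|s|+k\bigr).
\end{equation}

The first term on the right is non-negative, and is zero exactly when all circles are negative.

By \eqref{H}, $k=k(s_A,B)$. So the second term is non-negative, and is zero exactly when no chord of $B$ joins two different circles of $s_AD$, that is, when all crossings in $B$ are admissible.

The third term counts the edges of $\Gamma$ outside a maximal spanning forest. So it is non-negative, and is zero exactly when every edge is a bridge, that is, when $k(s,B\setminus\{x\})>k$ for all $x\in B$. To interpret this, suppose that the second term is zero, so $k=|s_A|$. For $x\in B$, let $s_x$ be the state whose only $B$-label is at $x$. By \eqref{H} again,
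\[
k(s,B\setminus\{x\})=k(s_x,B\setminus\{x\}).
\]
In $s_AD$ the chord of $x$ cuts in two one of the discs that its circle bounds in the sphere. The $k+1$ circles of $s_xD$ are therefore the boundaries of these two halves, together with the other circles of $s_AD$. Another admissible chord joins two different circles of $s_xD$ precisely when it has one end on each half, that is, when it alternates with $x$. Thus $x$ is a bridge if and only if it alternates with no element of $B$.

The right side of \eqref{three} is therefore non-negative, and it is zero exactly when all circles are negative and $B\in X_D$. This case occurs, since $\emptyset\in X_D$.
\end{proof}

\begin{theorem}[Gonz\'alez-Meneses, Manch\'on and Silvero]\label{main}
For an oriented link diagram $D$ with $n$ negative crossings and $j=j_{\min}(D)$, there is an isomorphism of cochain complexes $C^{*,j}(D)\cong C^{*+n-1}(X_D)$. In particular, for every $i$,
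\[
H^{i,j}(D)\cong\widetilde H^{\,i+n-1}(X_D).
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{gens}, $s\mapsto B(s)$ is a bijection between the bases of the two complexes, and $\dim B(s)=|B(s)|-1=i(s)+n-1$. Two basis states $s$ and $t$ have the same degree $j$ and only negative circles, so for them condition (b) implies (a) and (c). The coefficient of $t$ in $d(s)$ is thus $(-1)^{\ell(B(s),x)}$ if $B(t)$ is obtained from $B(s)$ by adding one crossing $x$, and is zero otherwise. This is the coefficient of $B(t)$ in $\delta(B(s))$.
\end{proof}

\begin{example}
Let $D$ be the diagram of the trivial two-component link in which one round circle lies over another, with crossings $x$ and $y$. Here $w=0$, $n=1$, and $s_AD$ is a single circle on which $x$ and $y$ alternate, so $j_{\min}=-2$. The graph $\Gamma$ is a point for $B=\emptyset$, and a segment for $B=\{x\}$ or $\{y\}$. For $B=\{x,y\}$ it is a vertex with two loops, and the third term of \eqref{three} equals $2$. Accordingly $X_D$ consists of two points, and the only non-zero extreme module is $H^{0,-2}(D)\cong\widetilde H^0(X_D)\cong R$.
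\end{example}

\end{document}
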